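\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[british]{babel}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{notat}[thm]{Notation}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ha}{\mathrm{Ha}}
\newcommand{\et}{\mathrm{et}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
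\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\tT}{\widetilde{\TT}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Fbar}{\overline{\FF}}
\newcommand{\rhobar}{\overline{\rho}}

\begin{document}

\title{Local--Global Compatibility for Unitary Modular Forms\\ of Irregular Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

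\begin{abstract}
For unitary Shimura varieties of arbitrary signature and an odd split prime~$p$, we study the Galois representation into the Hecke algebra of ordinary cusp forms modulo~$p^m$ of irregular weight. Under residual hypotheses it is shown to have, up to twist, an unramified subquotient of rank two at~$p$, and to be Fontaine--Laffaille if the weight is small.
\end{abstract}

\section{Introduction}

Let $f$ be a Katz eigenform of weight one and level prime to~$p$ over a ring in which $p$ is nilpotent. Its Galois representation is unramified at~$p$, even if $f$ does not lift to characteristic zero. On the level of Hecke algebras this was proved in increasing generality in \cite{wiese}, \cite{CG} and~\cite{CS}. It supplies the map from a deformation ring to the Hecke algebra in the Calegari--Geraghty method.

One expects the same for every \emph{irregular} weight on a Shimura variety, that is, whenever two Hodge--Tate weights coincide: at least for small weights, torsion forms should have Galois representations that are crystalline with the repeated weight. This problem has been studied for Hilbert modular forms (\cite{DW}, \cite{ERX}, \cite{DDW}, \cite{KLS}) and for ordinary Siegel modular forms of genus two (\cite{CG2}, \cite{BCGP}). For Picard modular forms modulo an inert prime, S\"onne \cite{sonne} has recently formulated a precise conjecture and announced a proof. For general unitary groups the Galois representations exist (\cite{goldring}, \cite{boxer}, \cite{GK}), but we are not aware of a result of this kind.

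In this article we solve the problem for ordinary holomorphic forms on unitary groups of any rank and signature at a split prime, when the residual representation is absolutely irreducible. We work over the Hecke algebra modulo any power of~$p$.

To state the results we fix some notation; complete definitions are in Section~\ref{sec:mf}. Let $F$ be a CM field containing an imaginary quadratic field, let $p$ be an odd prime which splits completely in~$F$, and let $\fp\mid p$. Write $I_\fp\subset D_\fp$ for the inertia and decomposition groups and $\epsilon$ for the cyclotomic character, to which we give Hodge--Tate weight~$1$. Consider a unitary Shimura variety in $n\ge3$ variables, of level prime to~$p$, with signature $(a,b)$, $ab\ne0$, at the embedding belonging to~$\fp$. The $\fp$-component of a weight~$\kappa$ is a tuple $(k_1\ge\dots\ge k_a;\ k_{a+1}\ge\dots\ge k_n)$, and the expected Hodge--Tate weights are
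\begin{equation}\label{eq:ht}
h_j=k_j+n-j-b\quad(j\le a),\qquad h_j=k_j+n-j+a\quad(j>a).
\end{equation}
We assume
\begin{equation}\label{eq:irr}
k_a-k_{a+1}=n-1,\qquad\text{equivalently}\qquad h_a=h_{a+1}=:h.
\end{equation}
These are the weights of the holomorphic limits of discrete series. The signatures and weights at the other embeddings are arbitrary.

Let $S_\kappa(\ZZ/p^m)$ be the module of Katz cusp forms. Viewed as $p$-adic modular forms, its elements are acted on by Hida's normalised operators $U_{a-1}$, $U_a$, $U_{a+1}$ at~$\fp$. Let $e$ be the ordinary projector for the product of these three, and let $\TT$ be the algebra of Hecke operators away from~$p$ on $eS_\kappa(\ZZ/p^m)$. Put
$$\alpha=U_{a-1}U_a^{-1},\qquad \beta=U_aU_{a+1}^{-1}.$$
A maximal ideal $\fm\subset\TT$ has a residual representation~$\rhobar_\fm$. If this is absolutely irreducible, it lifts to a representation
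$$\rho_\fm:\Gal(\overline F/F)\to\GL_n(\TT_\fm)$$
with the usual characteristic polynomials (Proposition~\ref{prop:existence}).

\begin{thm}\label{thm:main}
Assume that $\rhobar_\fm$ is absolutely irreducible and that $\overline\epsilon^{\,h}$ occurs exactly twice in the semisimplification of $\rhobar_\fm|_{I_\fp}$.

Then $\rho_\fm|_{D_\fp}\otimes\epsilon^{-h}$ has an unramified subquotient which is free of rank~$2$ over~$\TT_\fm$. The trace and the determinant of arithmetic Frobenius on this subquotient act on $eS_\kappa(\ZZ/p^m)_\fm$ as $\alpha+\beta$ and~$\alpha\beta$.
\end{thm}

\begin{thm}\label{thm:FL}
Assume that $\rhobar_\fm$ is absolutely irreducible and that $h_1-h_n\le p-2$.

Then the hypotheses of Theorem~\ref{thm:main} hold, and $\rho_\fm|_{D_\fp}$ is Fontaine--Laffaille with weights $h_1,\dots,h_n$.
\end{thm}

The eigenvalues $\alpha$ and $\beta$ are allowed to be congruent. Ordinarity is only imposed next to the repeated weight, so the rest of the local representation need not be triangular. Moreover, the condition on $U_a$ follows from those on $U_{a-1}$ and~$U_{a+1}$ (Corollary~\ref{cor:double}). For eigenforms we obtain the following counterpart of S\"onne's conjecture at split primes.

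\begin{cor}\label{cor:main}
Let $f\in S_\kappa(\Fbar_p)$ be an eigenform with $ef\neq0$ and $\rhobar_f$ irreducible. If $h_1-h_n\le p-2$, then $\rhobar_f|_{D_\fp}$ has a crystalline lift with Hodge--Tate weights $h_1,\dots,h_n$.
\end{cor}

\begin{proof}
The eigenvalues of $f$ define a homomorphism $\TT\to\Fbar_p$ for $m=1$, so $\rhobar_f|_{D_\fp}$ is Fontaine--Laffaille by Theorem~\ref{thm:FL}. Lift the matrix of the divided Frobenius maps in a basis adapted to the filtration.
\end{proof}

The theorems are proved in Section~\ref{sec:proof} and spelled out for particular weights in Section~\ref{sec:examples}. On the Galois side we use the doubling argument of Wiese~\cite{wiese} and Calegari--Geraghty~\cite{CG}. Its input is that $1$ and $\beta$ are linearly independent over~$\TT$, and most of the article is devoted to this fact. We pass to a space on which the $p$-divisible group has a distinguished subquotient of height two, modelled on Pilloni's Klingen tower~\cite{pilloni}. There we construct an integral square root of $U_{a-1}U_{a+1}$. It shows that a linear relation would produce forms of fixed weight that are divisible by arbitrarily high powers of a Hasse invariant. Such forms vanish on a Zariski dense set of compact Shimura curves. For $\mathrm{GSp}_4$, a geometric proof of doubling is given in \cite[\S5]{BCGP}.

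We prove nothing about forms killed by~$e$, about higher coherent cohomology, or about primes that do not split. The assumption $p>2$ is used in Proposition~\ref{prop:key}.

\section{Modular forms and Hecke algebras of irregular weight}\label{sec:mf}

In this section we construct the Hecke operators at~$\fp$ and prove doubling, first for modular forms and then for Hecke algebras. The following data are fixed from now on.

\begin{notat}\label{notat:mf}
\begin{itemize}
\item $F$, $p$, $\fp$ and $n\ge 3$ are as in the introduction. We fix an isomorphism $\Qbar_p\cong\CC$ and an imaginary quadratic field $F_0\subseteq F$. The set $\Sigma$ of primes of~$F$ above $\fp\cap F_0$ is then identified with a CM type.
\item $\HH$ is a Hermitian space of dimension $n$ over~$F$, of signature $(a_\fq,b_\fq)$ at $\fq\in\Sigma$, with $(a_\fp,b_\fp)=(a,b)$. It is equipped with a self-dual lattice at~$p$.
\item $X/\ZZ_p$ is the associated PEL moduli space, of hyperspecial level at~$p$ and neat level away from~$p$. It is smooth and quasi-projective, and a finite disjoint union of integral models of Shimura varieties \cite{kottwitz}, \cite{lan}.
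\item $A/X$ is the universal abelian scheme. For $\fq\in\Sigma$ the group $A[\fq^\infty]$ has height~$n$ and dimension~$a_\fq$. We put $G=A[\fp^\infty]$.
\item Frobenius elements are arithmetic.
\end{itemize}
\end{notat}

\subsection*{Cusp forms}

A weight is a family $\kappa=(\kappa_\fq)_{\fq\in\Sigma}$ of dominant weights of the groups $\GL_{a_\fq}\times\GL_{b_\fq}$. Applying the corresponding dual Weyl modules to the pairs of bundles $(\omega_{A[\fq^\infty]},\Lie A[\fq^\infty]^\vee)$ and tensoring over~$\fq$ gives a vector bundle~$\cE_\kappa$. We let $S_\kappa(R)$ be the module of sections over~$R$ of its subcanonical extension to a toroidal compactification.

Let $v$ be a prime of~$F$ above a rational prime that splits in~$F_0$, and let $L\subset A[v^\infty]$ be a finite locally free $\cO_F$-stable subgroup. We write $A/L$ for the target of the polarisation-preserving quasi-isogeny which is the quotient by~$L$ at~$v$ and an isomorphism away from $v$ and~$\bar v$. Excluding finitely many rational primes, among them~$p$ and those in the level, the sum over the subgroups of~$A[v]$ of rank~$j$ defines the Hecke operator~$T_{v,j}$. Let $\bT$ be the polynomial ring over~$\ZZ_p$ in these operators and put
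$$P_v(t)=\sum_{j=0}^n(-1)^j(\mathrm{N}v)^{j(j-1)/2}\,T_{v,j}\,t^{n-j}.$$
In characteristic zero the same definitions give $T_{\fp,j}$ and~$P_\fp$.

\subsection*{The flag space}

Let $Y$ be the functor, over the $p$-adic completion $\widehat X$ of~$X$, of flags of $p$-divisible subgroups
$$0=G_0\subset G_1\subset\dots\subset G_{a-1}\subset G_{a+1}\subset\dots\subset G_n=G$$
such that $G_j$ has height~$j$, the group $G_{a-1}$ is multiplicative and $G/G_{a+1}$ is \'etale. Then
$$E:=G_{a+1}/G_{a-1}$$
has height~$2$ and dimension~$1$. We write $\omega=\omega_E$, and $\Ha$ for the Hasse invariant of~$E$, a section of $\omega^{p-1}$ modulo~$p$.

We have $Y=\varprojlim Y_s$, where $Y_s$ classifies the analogous flags in~$G[p^s]$. Each $Y_s$ is affine and \'etale over~$\widehat X$. Indeed, a flag is a pair of surjections $G[p^s]^\vee\to(\ZZ/p^s)^{a-1}$ and $G[p^s]\to(\ZZ/p^s)^{b-1}$, up to the free action of a finite group. Homomorphisms from a finite locally free group scheme to a finite constant one are represented by an affine scheme, they lift uniquely along nilpotent thickenings, and surjectivity is an open and closed condition.

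Hence $Y$ is a flat and formally smooth $p$-adic formal scheme with reduced special fibre. Let $Y^\circ\subset Y$ be the locus where $A$ is ordinary. By~\cite{wedhorn} and flatness over~$\widehat X$, it is schematically dense modulo every~$p^m$. Over~$Y^\circ$ we complete the flag by the multiplicative part $G_a$ of~$G$.

The flag filters $\omega_G$ and $\Lie G^\vee$ with graded pieces
$$\cL_j=\omega_{G_j/G_{j-1}}\ \ (j<a),\quad \cL_a=\omega,\quad \cL_{a+1}=\Lie E^\vee,\quad \cL_j=\Lie(G_j/G_{j-1})^\vee\ \ (j>a+1).$$
Let $\cE'$ be the factor of $\cE_\kappa$ coming from the primes $\fq\ne\fp$, and put
$$\cF_\kappa=\cL_1^{k_1}\otimes\dots\otimes\cL_n^{k_n}\otimes\cE',\qquad
\cM_m=H^0(Y,\cF_\kappa/p^m)\ \subseteq\ \cM_m^\circ=H^0(Y^\circ,\cF_\kappa/p^m).$$
Projection to the highest weight is a map $\cE_\kappa\to\cF_\kappa$ on~$Y$. It gives a $\bT$-linear map
$$\res:S_\kappa(\ZZ/p^m)\to\cM_m.$$

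\subsection*{Hecke operators at $\fp$}

For a finite locally free commutative group scheme~$H$, let $\fd(H)$ be the zeroth Fitting ideal of~$\omega_H$. If $H$ is the kernel of an isogeny of $p$-divisible groups, then $\fd(H)$ is generated by the determinant of the differential of the isogeny. If $H$ has order~$p$, then $\fd(H)\fd(H^\vee)=(p)$ by~\cite{OT}.

\begin{lem}\label{lem:trace}
Let $0\to H'\to H\to H''\to0$ be an exact sequence of finite locally free commutative group schemes killed by~$p$ over a base~$S$, and let $C\to S$ classify its splittings.
\begin{enumerate}[(a)]
\item If $H''$ is \'etale of order $p^r$, then $C/S$ is finite locally free and $\Tr(\cO_C)\subseteq\fd(H')^r$.
\item If $H'$ is multiplicative of order $p^r$, then $C/S$ is finite locally free and $\Tr(\cO_C)\subseteq\fd(H''^\vee)^r$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We may suppose $H''$ constant. A splitting is then a lift of a basis, so $C$ is a torsor under~$H'^r$. Thus $C/S$ is a finite locally free local complete intersection, and its Jacobian ideal is $\fd(H')^r\cO_C$. By Tate's theorem \cite[Appendix]{MR}, the trace of such an algebra is locally of the form $x\mapsto\lambda(Jx)$, with $J$ the Jacobian determinant and $\lambda$ an $\cO_S$-linear form. The claim follows. Part~(b) is the Cartier dual of~(a).
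\end{proof}

For $i\in\{a-1,a,a+1\}$ let $C_i$ classify the complements $L$ of $G_i[p]$ in~$G[p]$. The base is $Y$ for $i\ne a$ and $Y^\circ$ for $i=a$. The group $G/L$ contains $G_i$ with quotient $(G/G_i)/(G/G_i)[p]\cong G/G_i$, so it inherits a flag with the same graded pieces as~$G$. Besides the structure map~$p_1$ we thus have a map $p_2$, given by $A/L$, and an isomorphism $p_2^*\cF_\kappa\cong p_1^*\cF_\kappa$. By Lemma~\ref{lem:trace} the trace of~$p_1$ is divisible by~$p^{d_i}$, where
$$d_{a-1}=(a-1)b,\qquad d_a=ab,\qquad d_{a+1}=a(b-1).$$
We define, for any weight,
$$U_i=(p^{-d_i}\Tr_{p_1})\circ p_2^*,\qquad Z=U_{a-1}U_{a+1}.$$
Here and below the divided trace is formed as a linear map of sheaves before reducing modulo~$p^m$ (compare~\cite{FP}). The three operators act on~$\cM_m^\circ$ and commute with~$\bT$. The operators $U_{a\pm1}$ preserve~$\cM_m$.

Identities between such operators can be checked on points in characteristic zero. To see this, note that $Y$ is affine over a quasi-projective scheme. A small neighbourhood of any point is therefore carried into one affine open set by the correspondences in question, and on that set sections modulo~$p^m$ lift to $p$-adic sections. A $p$-adic section of a vector bundle on~$Y$ vanishes if it vanishes at all points with values in the Witt vectors of algebraically closed fields. At such a point a trace is a sum over subgroups of the geometric generic fibre.

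In particular, at such a point~$y$,
\begin{equation}\label{eq:points}
(U_if)(y)=p^{-d_i-k_{i+1}-\dots-k_n}\sum_L f(y/L),
\end{equation}
where $f(y/L)$ is now pulled back along the isogeny $G\to G/L$. In a basis of the Tate module adapted to the flag, the groups $G/L$ correspond to the lattices
\begin{equation}\label{eq:lattices}
u\,t\,\ZZ_p^n,\qquad u\in N_0/tN_0t^{-1},
\end{equation}
where $t=t_i=\diag(1_i,p^{-1}1_{n-i})$ and $N_0\subset\GL_n(\ZZ_p)$ is the upper triangular unipotent group. For two matrices $t,t'$ that conjugate $N_0$ into itself, the iterated sum over~\eqref{eq:lattices} is the sum belonging to~$tt'$. Hence the $U_i$ commute.

\subsection*{A square root of $Z$}

Let $Y'\to Y$ classify the finite locally free subgroups $\Lambda\subset E[p]$ of order~$p$. This map is pulled back from~$Y_1$, and it is finite locally free of degree $p+1$. The latter can be tested over Artin local rings with algebraically closed residue field. There $E[p]$ is the $p$-torsion of an elliptic curve by the Serre--Tate theorem, and \cite[Chapter~6]{KM} applies.

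On $Y'$ we have the isogenies $E\to E/\Lambda\to E$ with composite~$p$. With $\omega'=\omega_{E/\Lambda}$, they induce
$$\gamma:\omega'\to\omega,\qquad\delta:\omega\to\omega',\qquad\gamma\delta=p.$$
Thus $\fd(\Lambda)=(\gamma)$ and $\fd(\Lambda^\vee)=(\delta)$. It follows that $E\to E/\Lambda$ induces $p$ times an isomorphism on $\cD:=\cL_a\otimes\cL_{a+1}$. By~\eqref{eq:irr} we can write
$$\cF_\kappa=\omega^{n-1}\otimes\cN,\qquad \cN=\cD^{k_{a+1}}\otimes\bigotimes_{j\ne a,a+1}\cL_j^{k_j}\otimes\cE'.$$

Let $p_1:C\to Y'$ classify the pairs $\widetilde\Lambda\subset L\subset G[p]$ in which $\widetilde\Lambda\subset G_{a+1}[p]$ maps isomorphically to~$\Lambda$, and $L/\widetilde\Lambda$ maps isomorphically to $(G/G_{a+1})[p]$. By Lemma~\ref{lem:trace}\,(b), the choice of $\widetilde\Lambda$ contributes a factor $\delta^{a-1}$ to the trace. The group $G_{a+1}[p]/\widetilde\Lambda$ is the kernel of an isogeny $G_{a+1}/\widetilde\Lambda\to G_{a+1}$ which is $p$ on $G_{a-1}$ and $E/\Lambda\to E$ on the quotient. By Lemma~\ref{lem:trace}\,(a), the choice of~$L$ therefore contributes $(p^{a-1}\delta)^{b-1}$. Altogether $p_1$ is finite locally free and
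\begin{equation}\label{eq:different}
\Tr_{p_1}(\cO_C)\subseteq\big(p^{(a-1)(b-1)}\delta^{n-2}\big).
\end{equation}

The group $G/L$ inherits a flag with middle piece $E/\Lambda$ and with the other graded pieces unchanged. Together with the subgroup $E[p]/\Lambda$, this defines $p_2:C\to Y'$. Compared with $p_1^*$, the pull-back $p_2^*$ exchanges $\omega$ with~$\omega'$ and $\gamma$ with~$\delta$. Using the isomorphism on~$\cD$ found above, we also have $p_2^*\cN\cong p_1^*\cN$. By~\eqref{eq:different} we can define
$$W=\big(p^{-(a-1)(b-1)}\delta^{2-n}\Tr_{p_1}\big)\circ p_2^*.$$
It sends sections of $\omega^r\otimes\omega'^s\otimes\cN$ on~$Y'$ to sections of $\omega^{s+n-2}\otimes\omega'^{\,r-n+2}\otimes\cN$, also modulo~$p^m$. We regard sections on~$Y$ as sections on~$Y'$ by pull-back. The operator~$Z$ extends to~$Y'$, since its correspondences do not change~$E$.

Over $Y^\circ$ the space $Y'$ is the disjoint union of $Y^\mu$, where $\Lambda$ is multiplicative, and $Y^\et$, where $\Lambda$ is \'etale. The first is isomorphic to~$Y^\circ$, and $\delta$ is invertible on it. The second has degree~$p$ over~$Y^\circ$, and $\gamma$ is invertible on it. We define an operator $V$ on~$\cM_m^\circ$ by
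$$Vf=\delta^{-1}(Wf)|_{Y^\mu}.$$

\begin{prop}\label{prop:relations}
\begin{enumerate}[(a)]
\item $W^2=Z$.
\item $U_aV=Z$ and $VZ=ZV$ on $\cM_m^\circ$.
\item The operator $T:=U_a+V$ preserves $\cM_m$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) We check this on points. Choose the adapted basis so that its $a$-th vector gives~$\Lambda$, and replace $N_0$ by its subgroup of matrices whose $(a,a+1)$-entry is zero. This does not change the sums for $t_{a\pm1}$. The sum in~$W$ is the one in~\eqref{eq:lattices} for
$$t=\diag\Big(1_{a-1},\big(\begin{smallmatrix}0&p^{-1}\\1&0\end{smallmatrix}\big),p^{-1}1_{b-1}\Big),$$
and $t^2=t_{a-1}t_{a+1}$. So $W^2$ and $Z$ are sums over the same isogenies. In both cases the bundles are identified through the resulting isomorphisms of graded pieces. The sum for $W^2$ is divided by $p^{2(a-1)(b-1)}(\gamma\delta)^{n-2}=p^{2ab-n}$, and $2ab-n=d_{a-1}+d_{a+1}$.

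(b) The restriction of $C$ to $Y^\et$ is~$C_a$. In the definition of~$U_a$ the factor $\omega^{n-1}$ is transported by~$\gamma^{n-1}$. Since $ab=(a-1)(b-1)+n-1$ and $\gamma\delta=p$, we get
\begin{equation}\label{eq:U}
U_af=p^{-1}\Tr_{Y^\et/Y^\circ}(\gamma\,Wf).
\end{equation}
The map $p_2$ sends $p_1^{-1}(Y^\et)$ to~$Y^\mu$. Hence $W(Vf)=\gamma^{-1}W^2f=\gamma^{-1}Zf$ on~$Y^\et$. Applying~\eqref{eq:U} to local $p$-adic lifts gives $U_aVf=Zf$. Finally, $Z$ commutes with~$\delta$, and with~$W$ by~(a).

(c) The trace of $Y'/Y$ maps the ideal $(\gamma)$ into~$(p)$. Indeed, this may be checked over~$Y^\circ$. There $(\gamma)=(p)$ on~$Y^\mu$, while the trace of $Y^\et/Y^\circ$ is divisible by~$p$ by Lemma~\ref{lem:trace}. So $f\mapsto p^{-1}\Tr_{Y'/Y}(\gamma\,Wf)$ is an operator on~$\cM_m$. Over~$Y^\circ$ the contribution of $Y^\et$ is $U_af$ by~\eqref{eq:U}, and that of $Y^\mu$ is $Vf$ because $\gamma/p=\delta^{-1}$.
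\end{proof}

\subsection*{Divisibility by the Hasse invariant}

The space $Y$ is not proper. We can nevertheless bound the order of vanishing of a form along the zero locus of~$\Ha$, using two known theorems.

\begin{thm}[van Hoften, Hida]\label{thm:dense}
\begin{enumerate}[(a)]
\item In each of the Shimura varieties making up $X_{\Fbar_p}$, the prime-to-$p$ Hecke orbit of an ordinary point is Zariski dense.
\item On each component of the ordinary locus of $X_{\Fbar_p}$, the monodromy group of the multiplicative and \'etale parts of~$G$ contains $\SL_a(\ZZ_p)\times\SL_b(\ZZ_p)$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (a) is the main theorem of~\cite{vH}. Part~(b) is the irreducibility of the Igusa tower~\cite{hida}.
\end{proof}

\begin{lem}\label{lem:vanish}
If $f\in\cM_1$ is divisible by $\Ha^r$ and $r(p-1)>n-1$, then $f=0$.
\end{lem}

\begin{proof}
We treat the Shimura varieties in~$X$ one at a time. Since $n\ge3$, weak approximation gives an orthogonal decomposition of~$\HH$ into a plane $\HH_0$ and $n-2$ lines with the following properties. It is compatible with the lattice at~$p$. The plane has signature $(1,1)$ at~$\fp$, is definite at the other $\fq\in\Sigma$, and is anisotropic at some finite place prime to~$p$.

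The PEL moduli space of the corresponding products of abelian schemes is a smooth relative curve over~$\ZZ_p$, and it maps to~$X$ with finite fibres. It is proper, because the toric part of a degeneration would give an isotropic line at the anisotropic place. Let $Q$ be a component of its geometric special fibre.

On~$Q$ the group $G$ is the product of a versally deformed group of height~$2$ and dimension~$1$, of $a-1$ multiplicative groups and of $b-1$ \'etale groups of height one. Hence $Q\to X$ lifts to $Q\to Y$. For $\fq\ne\fp$ the group $A[\fq^\infty]$ is a product of multiplicative and \'etale groups on~$Q$. In particular, $Q$ is generically ordinary.

The bundles $\cE'$ and $\cL_j$, $j\ne a,a+1$, become trivial on a finite \'etale cover of~$Q$. The conjugate filtration gives $\cD\cong\cD^p$, so $\cD$ has degree~$0$. The Hodge bundle $\det\omega_A$ is ample, and its degree on~$Q$ is $2\deg\omega$. Thus $\deg\omega>0$, and the section $f/\Ha^r$ of $\omega^{n-1-r(p-1)}\otimes\cN$ vanishes on~$Q$.

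The same holds for all prime-to-$p$ Hecke translates of~$Q$, as these carry the same $p$-divisible groups. Now $f$ comes from some~$Y_s$. The ordinary locus of~$Y_s$ is finite \'etale over that of~$X$. By Theorem~\ref{thm:dense}\,(a), the zero set of~$f$ in the former surjects onto the latter. By Theorem~\ref{thm:dense}\,(b), the monodromy is transitive on flags, so this cover is irreducible over each geometric component. Hence $f$ vanishes on~$Y^\circ$, and $f=0$.
\end{proof}

\subsection*{Doubling of modular forms}

Call an element of $\cM_m^\circ$ \emph{negligible} if it is killed by a power of~$Z$. The negligible elements form a submodule stable under $U_a$ and~$V$.

\begin{prop}\label{prop:key}
If $f\in\cM_1$ and $U_af\in\cM_1$, then $f$ is negligible.
\end{prop}

\begin{proof}
Consider the closed subscheme $\{\gamma=0\}$ of~$Y'$. On it $p=0$ and $E\to E/\Lambda$ has zero differential, which means that $\Lambda$ is the kernel of Frobenius. So $\{\gamma=0\}$ is isomorphic to~$Y_{\FF_p}$, with $E/\Lambda=E^{(p)}$ and $\delta=\Ha$. For $g\in\cM_1$ we therefore have
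\begin{equation}\label{eq:V}
\Ha\cdot Vg=(Wg)|_{\gamma=0}.
\end{equation}

By Proposition~\ref{prop:relations}\,(c), $Vf=Tf-U_af$ lies in~$\cM_1$. So \eqref{eq:V} shows that $Wf$ vanishes modulo the ideal $(\gamma,\delta)$. The operator $W$ preserves this property, because $p_2^*$ exchanges $\gamma$ and~$\delta$ and the divided trace is $\cO_{Y'}$-linear. Thus $Zf=W^2f$ vanishes modulo $(\gamma,\delta)$. In other words, $Zf$ is divisible by~$\Ha$.

Suppose next that $g\in\cM_1$ is divisible by $\Ha^r$ with $r\ge1$. Above $\{\gamma=0\}$, the section $p_2^*\Ha$ is the Hasse invariant of~$E^{(p)}$, which is $p_1^*\Ha^p$. By linearity of the divided trace and~\eqref{eq:V}, the form $Vg$ lies in $\cM_1$ and is divisible by $\Ha^{pr-1}$. As $p>2$, we have $pr-1>r$.

It follows that $V^sZf$ lies in $\cM_1$ and is divisible by $\Ha^{s+1}$ for all $s\ge0$. For large $s$ it is zero by Lemma~\ref{lem:vanish}, and then $Z^{s+1}f=U_a^sV^sZf=0$.
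\end{proof}

\begin{thm}\label{thm:double}
Let $f,g\in\cM_m$. If $U_a^s(f+U_ag)=0$ for some $s\ge0$, then $f$ and $g$ are negligible.
\end{thm}

\begin{proof}
Let first $m=1$. We use induction on~$s$. If $s=0$, then $U_ag=-f\in\cM_1$, so $g$ is negligible by Proposition~\ref{prop:key}, and hence so is~$f$. For $s>0$, Proposition~\ref{prop:relations} gives
$$U_a(f+U_ag)=-Zg+U_a(f+Tg),$$
with $Zg$ and $f+Tg$ in~$\cM_1$. By induction both are negligible. Hence so are $g$, $Tg$ and~$f$.

For general $m$, the case $m=1$ shows that $Z^rf$ and $Z^rg$ vanish modulo~$p$ for some~$r$. They are then sections of $p\cF_\kappa/p^m\cong\cF_\kappa/p^{m-1}$ satisfying the same relation, and we conclude by induction on~$m$.
\end{proof}

\subsection*{Passage to regular weight}

Let $B\subseteq\cM_m^\circ$ be the submodule generated by $\res S_\kappa(\ZZ/p^m)$ under $U_{a-1}$, $U_a$ and~$U_{a+1}$. We lift it to characteristic zero in the usual way. The line bundle
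$$\cH=\bigotimes_{\fq\in\Sigma}\det\omega_{A[\fq^\infty]}\otimes\big(\det\Lie A[\fq^\infty]^\vee\big)^{-1}$$
is isomorphic to the Hodge bundle. Let $N$ be a positive multiple of $(p-1)p^{m-1}$. A power of the Hasse invariant of~$A$ has a canonical lift to a section $\mathsf H$ of $\cH^N$ modulo~$p^m$. Define $\kappa'$ by $\cE_{\kappa'}=\cE_\kappa\otimes\cH^N$. The numbers~\eqref{eq:ht} for $\kappa'$ are
$$h_j'=h_j+N\quad(j\le a),\qquad h_j'=h_j-N\quad(j>a),$$
and they are strictly decreasing. Note that $\epsilon^N\equiv1\bmod p^m$.

Subcanonical extensions have no higher direct images on the minimal compactification~\cite{LS}, where $\cH$ is ample. We may therefore fix $N$ so large that $S_{\kappa'}(\ZZ_p)\to S_{\kappa'}(\ZZ/p^m)$ is surjective. We also require $\kappa'$ to be \emph{regular}: at each $\fq$ with $a_\fq b_\fq\neq0$, its $a_\fq$-th entry exceeds the next one by at least~$n$.

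Let $S^{\mathrm{old}}$ be the space of $\fp$-old cusp forms of weight $\kappa'$ over~$\Qbar_p$ with Iwahori level at~$\fp$. For $0\le i\le n$, let $\bU_i$ be the unnormalised operator on it given by the sum over the complements of the $i$-th step of the flag. By~\eqref{eq:points} and~\eqref{eq:ht}, evaluation at points of~$Y^\circ$ turns
\begin{equation}\label{eq:norm}
p^{\binom{n-i}{2}-h'_{i+1}-\dots-h'_n}\,\bU_i
\end{equation}
into $U_i$ for $i=a-1,a,a+1$. We denote the operator~\eqref{eq:norm} by $U_i$, too.

\begin{lem}\label{lem:lift}
There is a finite free $\ZZ_p$-module $\tB$ with an action of $\bT[U_{a-1},U_a,U_{a+1}]$ such that $B$ is a quotient of~$\tB$ and $\tB\otimes\Qbar_p$ is a subquotient of~$S^{\mathrm{old}}$.
\end{lem}

\begin{proof}
Take the forms in $S_{\kappa'}(\ZZ_p)$ whose reductions lie in $\mathsf H\cdot S_\kappa(\ZZ/p^m)$. Let $\tB$ be the submodule of $H^0(Y^\circ,\cF_{\kappa'})$ which they generate under the three operators. Sections are determined by their values at points, so $\tB\otimes\Qbar_p$ is a subquotient of $S^{\mathrm{old}}$ and has finite dimension. As $\tB$ is torsion-free and $p$-adically separated, it is finite free.

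On $Y^\circ$ the section $\mathsf H$ is invertible. It is a product of factors depending only on the graded pieces of the flag and on the groups $A[\fq^\infty]$, $\fq\ne\fp$. So multiplication by $\mathsf H$ commutes with all the operators. Reduction modulo~$p^m$ followed by division by~$\mathsf H$ is the required surjection.
\end{proof}

In particular $B$ is finite, and $e=\lim_s(ZU_a)^{s!}$ is an idempotent on $B$ and on~$\tB$. The module called $eS_\kappa(\ZZ/p^m)$ in the introduction is $e\res S_\kappa(\ZZ/p^m)$. It generates $eB$ under the~$U_i$, so $\TT$ is also the image of $\bT$ in $\End(eB)$.

\begin{cor}\label{cor:double}
\begin{enumerate}[(a)]
\item For $f\in S_\kappa(\ZZ/p^m)$, we have $e\res f=0$ if and only if $\res f$ is negligible.
\item For $u\in\{\beta,\alpha^{-1}\}$, the map $\TT\oplus\TT\to\End(eB)$, $(c_0,c_1)\mapsto c_0+c_1u$, is injective.
\end{enumerate}
\end{cor}

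\begin{proof}
(a) If $e\res f=0$, then $U_a^sZ^s\res f=0$ for some~$s$, and Theorem~\ref{thm:double} applies with $g=0$. The converse is clear.

(b) We have $u=U_aU_i^{-1}$ with $i=a\pm1$. Let $c_0,c_1\in\bT$ be such that $c_0+c_1u$ kills~$eB$, and let $f\in S_\kappa(\ZZ/p^m)$. For large~$s$,
$$U_a^s\big(Z^sU_i\res(c_0f)+U_aZ^s\res(c_1f)\big)=0.$$
By Theorem~\ref{thm:double}, $\res(c_1f)$ is negligible. Thus $c_1$ is zero in~$\TT$, and then so is~$c_0$.
\end{proof}

\section{The Galois representation of irregular weight}\label{sec:galois}

In this section we construct $\rho_\fm$, describe its lifts of weight $\kappa'$ locally at~$\fp$, and carry Corollary~\ref{cor:double} over to Galois modules.

\begin{notat}\label{notat:galois}
\begin{itemize}
\item $\tT$ is the image of $\bT$ in $\End(e\tB)$. It surjects onto~$\TT$, and we write $\fm$ also for the preimage of a maximal ideal $\fm\subset\TT$.
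\item $\bA\subseteq\End(e\tB)$ is generated by $\tT$ and $U_{a-1},U_a,U_{a+1}$. It is finite and flat over~$\ZZ_p$, and $\alpha,\beta\in\bA^\times$. A \emph{point} of $\bA$ is a $\ZZ_p$-algebra homomorphism $x:\bA\to\Qbar_p$.
\item $\phi\in D_\fp$ is a Frobenius element with $\epsilon(\phi)=1$, and $\lambda(c)$ is the unramified character sending $\phi$ to~$c$.
\end{itemize}
\end{notat}

\subsection*{Regular weight}

\begin{thm}\label{thm:regular}
Let $g\in S_{\kappa'}(\Qbar_p)$ be an eigenform for $\bT$ and the~$T_{\fp,j}$. There is a continuous semisimple representation $\rho_g:\Gal(\overline F/F)\to\GL_n(\Qbar_p)$ with the following properties. At each prime $v$ occurring in~$\bT$ it is unramified, and $\Frob_v$ has characteristic polynomial~$P_v$. At~$\fp$ it is crystalline with Hodge--Tate weights $h'_1,\dots,h'_n$, and the Frobenius of $D_{\mathrm{cris}}(\rho_g^\vee)$ has characteristic polynomial~$P_\fp$.
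\end{thm}

\begin{proof}
This is known. As $\kappa'$ is regular, $g$ generates cuspidal representations in the holomorphic discrete series, which are cohomological. One applies Shin's base change theorem \cite[Appendix]{goldring} and then \cite[Theorem~2.1.1]{BLGGT} to the cuspidal constituents of the base change, as in \cite[Corollary~1.3]{HLTT}.
\end{proof}

\begin{prop}\label{prop:filtration}
The ring $\bA$ is reduced. For each point~$x$, the restriction $x|_{\tT}$ is the system of eigenvalues of a form $g$ as in Theorem~\ref{thm:regular}, and $\rho_x:=\rho_g$ has $D_\fp$-stable subspaces $\Fil_{a-1}\subset\Fil_a\subset\Fil_{a+1}$ such that $\Fil_i$ has weights $h'_1,\dots,h'_i$ and
$$\Fil_a/\Fil_{a-1}\cong\epsilon^{h+N}\lambda(x(\alpha)),\qquad \Fil_{a+1}/\Fil_a\cong\epsilon^{h-N}\lambda(x(\beta)).$$
\end{prop}

\begin{proof}
The space $S^{\mathrm{old}}$ is a sum of subspaces generated by eigenforms~$g$. On such a subspace the commuting operators $\theta_j=p^{n-j}\bU_{j-1}\bU_j^{-1}$ satisfy
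\begin{equation}\label{eq:bernstein}
\prod_{j=1}^n(t-\theta_j)=P_\fp(t)\in\Qbar_p[t],
\end{equation}
by Bernstein's description of the centre of the Iwahori--Hecke algebra (see~\cite{HKP}). By~\eqref{eq:norm} we have $U_i=\prod_{j>i}p^{-h'_j}\theta_j$.

Consider a joint generalised eigenspace of the~$\theta_j$, with eigenvalues~$\vartheta_j$, on which $U_i$ has a unit eigenvalue, where $0<i<n$. By weak admissibility of $D=D_{\mathrm{cris}}(\rho_g^\vee)$, the valuations of any $r$ of the $\vartheta_j$ add up to at least the sum of the $r$ smallest~$h'_j$. For $\vartheta_{i+1},\dots,\vartheta_n$ we have equality. Removing or adding one eigenvalue gives
$$v_p(\vartheta_j)\le h'_{i+1}<h'_i\le v_p(\vartheta_l)\qquad\text{for } l\le i<j.$$

Hence the factors $\prod_{j\le i}$ and $\prod_{j>i}$ of~\eqref{eq:bernstein} are coprime. By the uniqueness in Hensel's lemma their coefficients are scalars, so $U_i$ is a scalar on the generalised eigenspace. For $i=0$ and $i=n$ this is clear. Thus $\bA$ acts semisimply on $e\tB\otimes\Qbar_p$, and it is reduced.

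Moreover, the Frobenius-stable subspace of $D$ belonging to $\vartheta_{i+1},\dots,\vartheta_n$ is weakly admissible, with Hodge numbers $h'_{i+1},\dots,h'_n$. It corresponds to a subrepresentation of $\rho_g^\vee|_{D_\fp}$, whose annihilator is~$\Fil_i$. The duals of the two graded pieces in the statement are crystalline characters with Frobenius eigenvalues $\vartheta_a=p^{h+N}x(\alpha)$ and $\vartheta_{a+1}=p^{h-N}x(\beta)$. This identifies them.
\end{proof}

\subsection*{Existence}

Let $\fm$ be a maximal ideal of~$\TT$. We define $\rhobar_\fm$ as the semisimplified reduction of $\rho_x$ for any point $x$ above~$\fm$.

\begin{prop}\label{prop:existence}
If $\rhobar_\fm$ is absolutely irreducible, then there is a free $\tT_\fm$-module $\MM$ of rank~$n$ with a continuous action of $\Gal(\overline F/F)$ which specialises to $\rho_x$ at each point $x$ above~$\fm$. On $\rho_\fm:=\MM\otimes_{\tT_\fm}\TT_\fm$, the element $\Frob_v$ has characteristic polynomial $P_v$ for every prime $v$ occurring in~$\bT$.
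\end{prop}

\begin{proof}
These primes have density one. So the product of the $\rho_x$ has its traces in the reduced ring~$\tT_\fm$, and it descends to that ring by \cite[Th\'eor\`eme~2]{carayol}.
\end{proof}

\subsection*{Doubling of Galois modules}

\begin{lem}\label{lem:galois}
Let $M$ be a finite free $\tT_\fm$-module with a linear action of~$D_\fp$, and let $u\in\{\beta,\alpha^{-1}\}$. Let $M^+$ be the $\ZZ_p[D_\fp]$-submodule of $M\otimes_{\tT_\fm}\bA_\fm$ generated by $(\phi-u)M$. Then $\overline M:=M\otimes_{\tT_\fm}\TT_\fm$ is a quotient of~$M^+$ as a $\ZZ_p[D_\fp]$-module.
\end{lem}

\begin{proof}
Let $\overline\bA$ be the image of $\bA_\fm$ in $\End(eB_\fm)$. By Corollary~\ref{cor:double}\,(b) and the freeness of~$M$, the module $M\otimes\overline\bA$ contains the direct sum $\overline M\oplus u\overline M$. The image of $M^+$ lies in this sum. The projection to the second summand is $D_\fp$-equivariant and sends $(\phi-u)y$ to~$-uy$. Hence it maps $M^+$ onto $u\overline M\cong\overline M$.
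\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:FL}}\label{sec:proof}

We now assume that $\rhobar_\fm$ is absolutely irreducible. Since $\bA_\fm$ is reduced and flat, a free $\bA_\fm$-module embeds into the product of its specialisations at the finitely many points $x$ above~$\fm$. As before, a bar denotes base change from $\tT_\fm$ to~$\TT_\fm$.

Choose a closed complement $\Delta\subset I_\fp$ of the wild inertia group. It acts on~$\MM$ through a finite quotient of order prime to~$p$. Let $\pi\in\End(\MM)$ be the projector onto the part on which $\Delta$ acts by~$\epsilon^h$.

\subsection*{The unramified subquotient}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By hypothesis, $M=\pi\MM$ is free of rank~$2$. At each point~$x$, the group $\Delta$ acts on $\Fil_{a+1}/\Fil_{a-1}$ by~$\epsilon^h$, because $p-1$ divides~$N$. So $\pi$ is the identity on this plane, and it is zero on $\Fil_{a-1}$ and on $\rho_x/\Fil_{a+1}$. Hence the specialisation of~$M$ lies in $\Fil_{a+1}$ and maps isomorphically onto $\Fil_{a+1}/\Fil_{a-1}$.

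It follows that $\sigma\mapsto\pi\sigma\pi$ is an action of $D_\fp$ on~$M$, since this holds at every point. For this action, $\pi$ is an equivariant surjection from the $D_\fp$-submodule of $\overline\MM$ generated by $\overline M$ onto~$\overline M$. So $\overline M$ is a subquotient of~$\rho_\fm|_{D_\fp}$.

We apply Lemma~\ref{lem:galois} with $u=\beta$. By Proposition~\ref{prop:filtration}, the operator $\phi-x(\beta)$ maps $\Fil_{a+1}$ into~$\Fil_a$. Thus $M^+$ embeds into $\prod_x\Fil_a/\Fil_{a-1}$, on which $I_\fp$ acts by~$\epsilon^{h+N}$. The quotient $\overline M$ is killed by~$p^m$, so $I_\fp$ acts on it by~$\epsilon^h$.

Finally, $\phi$ has trace $\alpha+\beta$ and determinant $\alpha\beta$ on~$M$, again because this holds at every point.
\end{proof}

\subsection*{The Fontaine--Laffaille property}

Assume now $h_1-h_n\le p-2$. We call a finite $\ZZ_p[D_\fp]$-module \emph{Fontaine--Laffaille} if it is a subquotient of a lattice in a crystalline representation with weights in $[h_n,h_1]$. We use the following facts from~\cite{FL}; see also \cite[\S2.4.1]{CHT}.

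There is an exact, length-preserving, covariant equivalence $\bD$ from these modules to the finite Fontaine--Laffaille modules with filtration jumps in $[-h_1,-h_n]$. The weights are the negatives of the jumps. The characters of~$\Delta$ in such a Galois module are the lifts of characters
\begin{equation}\label{eq:digits}
\psi_r^{\,w_0+w_1p+\dots+w_{r-1}p^{r-1}},
\end{equation}
where $\psi_r$ is a fundamental character of level~$r$ and the `digits' $w_j$ are the weights of a simple constituent. As the digits lie in an interval of length at most $p-2$, the character determines them as a periodic sequence.

\begin{lem}\label{lem:glue}
Let $R$ be a finite local $\ZZ_p$-algebra of finite length and $K_1\subseteq K_2\subseteq K$ finite $R[D_\fp]$-modules, with $K_3=K/K_2$ free over~$R$. Suppose that $K_2$ and $K/K_1$ are Fontaine--Laffaille, that the weights of $K_1$ are greater than~$h$, and that those of $K_3$ are less than~$h$. Then $K$ is Fontaine--Laffaille.
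\end{lem}

\begin{proof}
For a Fontaine--Laffaille $R[D_\fp]$-module~$J$, let
$$\Ext_f(K_3,J)\subseteq\Ext(K_3,J)=H^1(D_\fp,\Hom_R(K_3,J))$$
be the subgroup of Fontaine--Laffaille extensions. By exactness, the graded pieces of $\bD(K_3)$ are free over~$R$. So $\bD(K_3)$ has a basis adapted to the filtration, and every extension of it splits as a filtered $R$-module. An extension is then given by an arbitrary choice of the $\bD(J)$-components of the divided Frobenius on the basis vectors. Two splittings differ by a filtered homomorphism $\bD(K_3)\to\bD(J)$.

This description has two consequences. First, $\Ext_f(K_3,K_2)\to\Ext_f(K_3,K_2/K_1)$ is surjective. Second, there is no nonzero filtered homomorphism $\bD(K_3)\to\bD(K_1)$, so $\Ext_f(K_3,K_1)$ has the same order as $\Hom_R(K_3,K_1)$.

By~\eqref{eq:digits}, the module $K_1$ has no character of~$\Delta$ in common with $K_3$ or with $K_3\otimes\epsilon$. Hence $H^0$ and, by local duality, $H^2$ of $\Hom_R(K_3,K_1)$ vanish. The Euler characteristic formula for $F_\fp=\QQ_p$ now gives $\Ext_f(K_3,K_1)=\Ext(K_3,K_1)$.

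The class of $K$ in $\Ext(K_3,K_2)$ maps to that of $K/K_1$, which is Fontaine--Laffaille. By the surjectivity above, it differs from a Fontaine--Laffaille class by the image of an element of $\Ext(K_3,K_1)$. It is therefore Fontaine--Laffaille itself.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FL}]
Let $\pi_+$ be the projector onto the characters~\eqref{eq:digits} with all digits in $[h+1,h_1]$, and $\pi_-$ the projector onto those with all digits in $[h_n,h-1]$. Both sets of characters are stable under $p$-th powers, so the projectors are defined over~$\ZZ_p$. The projectors $\pi_+$, $\pi$ and $\pi_-$ are orthogonal.

At each point~$x$, the representations $\Fil_{a-1}\otimes\epsilon^{-N}$ and $(\rho_x/\Fil_{a+1})\otimes\epsilon^N$ are crystalline with weights $h_1,\dots,h_{a-1}$ and $h_{a+2},\dots,h_n$. Hence
$$\Fil_{a-1}=\pi_+\rho_x,\qquad \Fil_{a+1}=(\pi_++\pi)\rho_x.$$
In particular $\pi$ has rank~$2$, which is the hypothesis of Theorem~\ref{thm:main}. Moreover, the direct summands $M_1=\pi_+\MM$ and $M_2=(\pi_++\pi)\MM$ are stable under~$D_\fp$.

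Apply Lemma~\ref{lem:galois} to $M_2$ and $u=\beta$. The module $M_2^+$ embeds into $\prod_x\Fil_a$. After twisting by $\epsilon^{-N}$, it is therefore a lattice in a crystalline representation with weights in $[h,h_1]$. The twist is trivial modulo~$p^m$, so $\overline{M_2}$ is Fontaine--Laffaille.

Next apply the lemma to the dual $M'=\Hom_{\tT_\fm}(\MM/M_1,\tT_\fm)$ and $u=\alpha^{-1}$. The operator $\phi-x(\alpha)^{-1}$ maps $(\rho_x/\Fil_{a-1})^\vee$ into $(\rho_x/\Fil_a)^\vee$. So $\overline{M'}$ is a quotient of a lattice in a crystalline representation with weights in $[-h,-h_n]$. The finite module $\overline\MM/\overline{M_1}=\Hom_{\TT_\fm}(\overline{M'},\TT_\fm)$ embeds into a sum of copies of the Pontryagin dual of~$\overline{M'}$. Hence it is Fontaine--Laffaille.

Lemma~\ref{lem:glue}, applied to $\overline{M_1}\subseteq\overline{M_2}\subseteq\overline\MM$, shows that $\rho_\fm|_{D_\fp}$ is Fontaine--Laffaille. Its weights are read off from the characters of~$\Delta$, and they are $h_1,\dots,h_n$.
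\end{proof}

\section{Examples}\label{sec:examples}

We write out the results for two families of weights. In both, $F$ is imaginary quadratic, $p$ splits in~$F$, and $\rhobar_\fm$ is absolutely irreducible.

\subsection*{Picard modular forms}

Let $(a,b)=(2,1)$ and $\cE_\kappa=\mathrm{Sym}^k\omega_G\otimes(\det\omega_G)^2$ with $k\ge0$, so that $\kappa=(k+2,2;0)$. These are the weights considered for inert~$p$ in~\cite{sonne}. We have $(h_1,h_2,h_3)=(k+3,2,2)$. Since $U_3=1$, Corollary~\ref{cor:double}\,(a) says that ordinarity is a condition on $U_1$ alone. For $k\le p-3$ we obtain an exact sequence of Fontaine--Laffaille modules
$$0\to\epsilon^{k+1}\otimes r_1\to\rho_\fm|_{D_\fp}\otimes\epsilon^{-2}\to r_2\to0,$$
in which $r_1$ and $r_2$ are unramified and free over $\TT_\fm$ of ranks $1$ and~$2$. For $k=0$ the weights of the middle term are $1,0,0$, so it comes from a finite flat group scheme over~$\ZZ_p$.

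\subsection*{Scalar weight $n-1$}

Let $(a,b)$ be arbitrary and $\cE_\kappa=(\det\omega_G)^{n-1}$. The numbers $h_j$ are the integers from $a$ to $a+n-2$, with $h=n-1$ repeated. Thus $h_1-h_n=n-2$, and both theorems apply to every split prime $p\ge n$. For instance, for forms of weight~$3$ on $U(2,2)$ and $p\ge5$, the representation $\rho_\fm|_{D_\fp}\otimes\epsilon^{-3}$ is Fontaine--Laffaille with weights $1,0,0,-1$, and its middle graded piece is unramified of rank~$2$.

\end{document}
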